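\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tb}{\overline{\mathit{tb}}}
\DeclareMathOperator{\gr}{gr}

\title{Concordance maps in Khovanov homology and double branched covers}
\author{Claude}
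\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordon asked whether a knot that is minimal under ribbon concordance lies below every knot concordant to it. If so, its Khovanov homology must be a summand of the Khovanov homology of all those knots. We prove this conclusion, over $\Z/2$ and over $\Q$, for every minimal two-bridge knot, every special alternating knot, and every quasi-alternating knot with square-free determinant: each smooth concordance starting at such a knot induces a split injection. For any thin knot, we show that this property is equivalent to a condition on the first homology of double branched covers. As applications, (i) Lobb's conjecture on global minima holds on the whole subgroup of the concordance group generated by two-bridge knots, and (ii) for the alternating knots above, a reduced alternating diagram has the fewest crossings among all diagrams of all concordant knots.
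\end{abstract}

\maketitle

\section{Introduction}

\subsection{Global minima in concordance classes}

In this paper knots are oriented, concordances are smooth annuli in $[0,1]\times S^3$, and $\F=\Z/2$. We write $J\le K$ if some concordance from $J$ to $K$ is \emph{ribbon}, that is, has no local maxima. Gordon \cite{Gor81} introduced this relation, and Agol \cite{Ago22} showed that it is a partial order. The following open question contains the slice--ribbon conjecture as the case where $K$ is the unknot.

\begin{ques}[{\cite[Question 6.1]{Gor81}}]\label{ques:gordon}
If $K$ is minimal and $J$ is concordant to $K$, is $K\le J$?
\end{ques}

Ribbon concordances induce split injections on Khovanov homology \cite{LZ19}. A positive answer would therefore make $\Kh(K)$ a bigraded summand of $\Kh(J)$ for every $J$ concordant to a minimal knot $K$. The next property, named by Lobb \cite{Lob26}, gives the same conclusion.

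\begin{defn}
A knot $K$ is a \emph{global minimum over a ring $R$} if every concordance starting at $K$ induces a split injection on $\Kh(-;R)$. When no ring is mentioned, we mean $R=\F$.
\end{defn}

Imori, Sano, Sato and Taniguchi \cite[Theorem 1.5]{ISST2} proved that the negative $(2,2k+1)$-torus knots are global minima over $\Z$. They used immersed cobordism maps to carry instanton results of Daemi and Scaduto \cite{DS24} across the Kronheimer--Mrowka spectral sequence, and they asked which other knots have this property \cite[Question 1.8]{ISST2}. Sano \cite{San26} showed that their splitting respects an additional module structure. Lobb \cite{Lob26} treated the $(4,5)$-torus knot in reduced rational Khovanov homology, and conjectured that every concordance class contains a global minimum. On the Floer side, injectivity is known for torus knots in instanton homology \cite{DS24} and for L-space knots in knot Floer homology \cite{Zem19}.

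All of these knots are fibered, and up to mirroring they are strongly quasipositive. Our main theorem needs neither property. Recall that a knot is \emph{special alternating} if it has a reduced alternating diagram with an orientable checkerboard surface.

\begin{thm}\label{thm:main}
The following knots are global minima over $\F$ and over $\Q$:
\begin{enumerate}
\item all two-bridge knots that are minimal with respect to $\le$;
\item all special alternating knots;
\item all quasi-alternating knots with square-free determinant.
\end{enumerate}
\end{thm}

\begin{rem}
A global minimum over $\F$ is one over every algebra $R$ over the local ring $\Z_{(2)}$. The same holds in the reduced theory and in the deformed theories $\Kh_{h,t}$; see Lemma \ref{lem:coeff}. Our method gives no information at odd primes, so it does not recover the integral statement of \cite{ISST2}. Nor does it produce ribbon concordances, and Question \ref{ques:gordon} itself remains open.
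\end{rem}

\subsection{A criterion from double branched covers}

Let $\Sigma(\cdot)$ denote the double branched cover of a link or of a link cobordism. We call a knot $K$ \emph{thin} if its reduced Khovanov homology satisfies $\dim\rKh(K;\F)=\det K$. Quasi-alternating knots, and in particular alternating knots, are thin \cite{MO08}. For thin knots, the injectivity problem is one about ordinary homology.

\begin{thm}\label{thm:criterion}
Let $K$ be a thin knot. A concordance $C$ from $K$ to itself induces an automorphism of $\Kh(K;\F)$ if and only if the inclusion of the incoming end induces an injection
\begin{equation}\label{eq:H1}
H_1(\Sigma(K);\Z)\longrightarrow H_1(\Sigma(C);\Z).
\end{equation}
Moreover, $K$ is a global minimum if and only if \eqref{eq:H1} is injective for every concordance $C$ starting at $K$.
\end{thm}

For alternating knots this leads to a test that can be carried out on a diagram.

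\begin{thm}\label{thm:goeritz}
Let $G_1,G_2$ be the two Goeritz matrices of a reduced alternating diagram of a knot $K$, with signs chosen to make them positive definite. Suppose that, for at least one $i$, the equation $x^{T}G_i^{-1}x=1$ has no integer solution. Then $K$ is a global minimum.
\end{thm}

For two-bridge knots we obtain a complete answer. Let $K(p,q)$ be the two-bridge knot with fraction $p/q$. Following Lisca \cite{Lis07b}, put
\[
\cF_n=\Bigl\{\frac{m^2n}{mnk+1}\ \Big|\ m>k>0,\ \gcd(m,k)=1\Bigr\}.
\]
We call a nontrivial two-bridge knot \emph{exceptional} if it is ribbon, or if it or its mirror is $K(p,q)$ with $p/q\in\cF_n$ for some odd $n\ge3$. In the second case $K(n,1)\le K(p,q)$ by \cite{Lis07b}; see also \cite{Hub21}. So an exceptional knot lies strictly above the unknot or a $(2,\pm n)$-torus knot, and that knot has smaller determinant.

\begin{thm}\label{thm:twobridge}
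A two-bridge knot is a global minimum if and only if it is not exceptional. A connected sum of nontrivial, non-exceptional two-bridge knots is a global minimum provided that no two of the summands are mirror images of each other.
\end{thm}

\subsection{Applications}

\subsubsection{Lobb's conjecture}
The first application proves \cite[Conjecture 2.3]{Lob26} on a subgroup of infinite rank.

\begin{cor}\label{cor:lobb}
Every class in the subgroup of the smooth concordance group generated by two-bridge knots contains a global minimum over $\F$ and over $\Q$.
\end{cor}

\subsubsection{Crossing numbers in a concordance class}
Kauffman, Murasugi and Thistlethwaite proved Tait's conjecture that a reduced alternating diagram has the fewest crossings among all diagrams of its knot. For the knots above, the diagram is minimal in the entire concordance class. We write $\tb$ for the maximal Thurston--Bennequin number.

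\begin{cor}\label{cor:tait}
Let $K$ be an alternating knot that is a global minimum, for example any special alternating knot. Let $D$ be a reduced alternating diagram of $K$, and let $J$ be any knot concordant to $K$.
\begin{enumerate}
\item Every diagram of $J$ has at least as many positive crossings as $D$, and at least as many negative crossings. In particular the crossing numbers satisfy $c(J)\ge c(K)$. If equality holds, then $J$ is alternating.
\item $\tb(J)\le\tb(K)$.
\end{enumerate}
\end{cor}

For instance, every knot concordant to the figure-eight knot has $\tb\le-3$, whereas the bounds from $\tau$ and $s$ give only $\tb\le-1$.

\subsubsection{Singular instanton homology}
In \cite{ISST2}, information passes from instanton homology to Khovanov homology. Here it passes in the other direction.

\begin{cor}\label{cor:instanton}
Let $K$ be a global minimum. Every concordance starting at $K$ induces a split injection on $I^\sharp(-)\otimes\Z_{(2)}$, and hence on $I^\sharp(-)\otimes\Q$.
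\end{cor}

\subsection{Relation to earlier arguments}

We use the Ozsv\'ath--Szab\'o spectral sequence \cite{OS05}. Its functoriality was studied in \cite{BHL19}, but we need its behavior only under saddles. We put concordances in the normal form that Lobb \cite{Lob26} uses to avoid Reidemeister maps. His argument relies on the relevant graded pieces having dimension one. We replace this by moving dots along the concordance, as in \cite{LZ19}, together with a count of filtered dimensions.

The lattice methods in Section \ref{sec:definite} come from work of Lisca \cite{Lis07a} and Greene \cite{Gre13}. The device of inserting a cobordism and its reverse between two definite manifolds is used by Aceto, Celoria and Park \cite{ACP20}. They show that the first homology of a reduced sum of lens spaces embeds in that of any rationally homology cobordant manifold. Propositions \ref{prop:lens} and \ref{prop:sum} are close relatives of their theorem; we prove them using correction terms and the main result of \cite{Lis07a}. Ribbon concordances to special alternating knots were studied by Boninger and Greene \cite{BG24}.

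\medskip
\noindent\textbf{Organization}.
Section \ref{sec:compare} compares the maps that a self-concordance induces in Khovanov and Heegaard Floer homology. Section \ref{sec:fillings} computes the latter map and proves Theorem \ref{thm:criterion}. Section \ref{sec:definite} treats alternating knots, and Section \ref{sec:twobridge} treats two-bridge knots and their sums. Theorem \ref{thm:main} and the applications are proved in Section \ref{sec:applications}.

\section{Concordance maps and the Ozsv\'ath--Szab\'o spectral sequence}\label{sec:compare}

Unless stated otherwise, $\rKh$ and $\HF$ have coefficients in $\F$. We orient $\Sigma(L)$ so that the spectral sequence converging to $\HF(\Sigma(L))$ starts from $\rKh(L)$, and not from the homology of the mirror. The map $\HF(W)$ of a cobordism $W$ is the sum over all spin$^c$ structures. See \cite{OS06,JTZ21,Zem15} for its invariance, its composition law and its compatibility with the action of $H_1$.

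\subsection{Base points and coefficients}

Let $C$ be a concordance from a knot $K$ to itself. The map $\Kh(C;\F)$ is invariant under isotopy of $C$ in $[0,1]\times S^3$ relative to the boundary \cite{Bar05,MWW22}. Composing $C$ with traces of isotopies affects neither the invertibility of this map nor the injectivity of \eqref{eq:H1}. After straightening an arc of $C$ that joins its two ends, we may therefore assume that $C$ is a product outside $[0,1]\times B$, where $B$ is a ball whose complement meets $K$ in an unknotted arc. We put the base point on that arc and perform all moves inside $B$. Base points for Floer homology are the lifts of this one.

Let $\Kh_{h,t}(-;R)$ be the theory defined by the Frobenius algebra $R[X]/(X^2-hX-t)$.

\begin{lem}\label{lem:coeff}
The map $\Kh(C;\F)$ is invertible if and only if $\rKh(C;\F)$ is. In that case $\Kh_{h,t}(C;R)$ and $\rKh(C;R)$ are invertible for every commutative $\Z_{(2)}$-algebra $R$ and all $h,t\in R$.

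A knot is a global minimum if and only if all its self-concordances are invertible on $\Kh(-;\F)$. Every concordance starting at such a knot is split injective in each of the theories above.
\end{lem}

\begin{proof}
Consider a bounded complex of finitely generated free modules over a local ring, or the graded analogue. It is acyclic if and only if it is contractible, and this holds if and only if it becomes acyclic over the residue field. Apply this to the cone of the chain map of $C$. The ring $\F[X]/(X^2)$, acting at the base point, gives the first assertion. The rings $\Z_{(2)}[h,t]$ and $\Z_{(2)}$, followed by a change of coefficients, give the second.

An injective endomorphism of a finite-dimensional vector space is invertible, so the self-concordances of a global minimum are invertible. Conversely, let $C'$ be any concordance starting at $K$, with reversal $\overline{C'}$. If the self-concordance $\overline{C'}\circ C'$ induces an automorphism, then $C'$ induces a split injection.
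\end{proof}

\subsection{Review of the link surgeries complex}

Let $D$ be a based link diagram with $N$ crossings. For $w\in\{0,1,\infty\}^N$, let $D_w$ be the diagram in which each crossing is $0$-resolved, $1$-resolved or kept, according to $w$. Order the symbols by $0<1<\infty$. Ozsv\'ath and Szab\'o \cite[Sections 4 and 6]{OS05} construct a differential on
\[
X=\bigoplus_w\CF(\Sigma(D_w))
\]
with the following properties.
\begin{enumerate}
\item[(a)] It decreases no coordinate of $w$. Hence each product $S$ of intervals of $\{0,1,\infty\}$ gives a subquotient complex $X(S)$. The complex $X(\{w\})$ is the Floer complex of $\Sigma(D_w)$.
\item[(b)] The component that changes a single coordinate from $0$ to $1$ induces the map of the branched cover of the corresponding saddle.
\item[(c)] If one factor of $S$ is $\{0,1,\infty\}$ and the others are points, then $X(S)$ is acyclic.
\item[(d)] The groups $\HF(\Sigma(D_w))$ for $w\in\{0,1\}^N$, with the maps in (b), form the reduced Khovanov cube of $D$.
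\end{enumerate}

\begin{lem}\label{lem:cube}
Consider a based diagram with $n$ crossings, together with $\ell$ disjoint planar bands away from the crossings and the base point. For $u\in\{0,1\}^\ell$, let $E_u$ be the result of surgery on the bands with $u_i=1$. There are finite filtrations on the groups $\HF(\Sigma(E_u))$ and spectral sequences
\[
\rKh(E_u)\Longrightarrow\gr\HF(\Sigma(E_u)),
\]
graded by the weight in the cube $\{0,1\}^n$, with the following property. For each edge $u\to u'$, the Floer map of the saddle $E_u\to E_{u'}$ is filtered, and there is a morphism of spectral sequences which is the Khovanov saddle map on the second page and the associated graded Floer map on the last page.
\end{lem}

\begin{proof}
Replace each band by a crossing whose $0$- and $1$-resolutions are the pictures before and after surgery. Form $X$ for this diagram, which has $n+\ell$ crossings. For a vertex or an edge $T$ of $\{0,1\}^\ell$ and $0\le i\le n$, put
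\[
X_i(T)=X\bigl(\{0,1\}^i\times\{\infty\}^{n-i}\times T\bigr).
\]
For $i\ge1$ the complex
\[
X\bigl(\{0,1\}^{i-1}\times\{0,1,\infty\}\times\{\infty\}^{n-i}\times T\bigr)
\]
is acyclic, as we see from (c) after filtering by the other coordinates. It is the cone of a map $X_i(T)\to X_{i-1}(T)$, which is therefore a quasi-isomorphism.

If $T=\{u,u'\}$ is an edge, these quasi-isomorphisms respect the short exact sequences
\[
0\to X_i(u')\to X_i(T)\to X_i(u)\to0.
\]
So the resulting identifications $H_*(X_n(u))\cong H_*(X_0(u))=\HF(\Sigma(E_u))$ intertwine the connecting maps. For $i=0$, the connecting map is the Floer map of the saddle, by (b).

Now filter $X_n(u)$ by the sum of the first $n$ coordinates. The chain map $X_n(u)\to X_n(u')$ is filtered by (a). By (d), the first pages are the reduced Khovanov complexes, and the induced map between them is the saddle map.
\end{proof}

\subsection{Removing births and deaths}

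Let $\cH$ denote either of the functors $\rKh(\cdot)$ and $\HF(\Sigma(\cdot))$. Let $U^a$ be the unlink with $a$ components. In both theories there is an isomorphism
\begin{equation}\label{eq:kunneth}
\cH(K\sqcup U^a)\cong\cH(K)\otimes\F[x_1,\dots,x_a]/(x_1^2,\dots,x_a^2).
\end{equation}
In Khovanov homology, $x_i$ acts as a dot on the $i$-th unknot. In Floer homology, it acts as the circle in the $i$-th summand of $\Sigma(K\sqcup U^a)=\Sigma(K)\,\#\,a(S^1\times S^2)$. The births of the unknots induce $v\mapsto v\otimes1$, and their deaths extract the coefficient of $x_1\cdots x_a$. In Floer homology, these formulas are the definitions of the $1$-handle and $3$-handle maps.

\begin{lem}\label{lem:dots}
Let $S$ be a based cobordism from $K\sqcup U^a$ to $K\sqcup U^b$. Suppose that capping off the unknots by births and deaths gives a concordance $\widehat S$. Then
\[
\cH(S)(v\otimes f)=f(0)\,\cH(\widehat S)(v)\otimes x_1\cdots x_b .
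\]
In particular, $\cH(S)$ and $\cH(\widehat S)$ have the same rank.
\end{lem}

\begin{proof}
We claim that $\cH(S)\,x_i=0$ and $x_j\,\cH(S)=0$ for all $i$ and $j$. In Khovanov homology over $\F$, a dot can be moved anywhere on a connected cobordism. Moving it to the base point gives zero in the reduced theory.

For Floer homology, note that $\Sigma(\widehat S)$ is obtained from $\Sigma(S)$ by attaching $3$-handles at both ends. It is a $\Z/2$-homology cobordism between $\Z/2$-homology spheres \cite{CG86}. Hence $H_1(\Sigma(S))\cong H_1(\Sigma(\widehat S))$ is finite of odd order. An odd multiple of each of the circles is therefore null-homologous in $\Sigma(S)$. Cobordism maps intertwine the actions of classes that are homologous in the cobordism, and the claim follows.

So $\cH(S)(v\otimes f)=f(0)\,\psi(v)\otimes x_1\cdots x_b$ for some linear map $\psi$. Composing with the births and deaths shows that $\psi=\cH(\widehat S)$.
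\end{proof}

\subsection{Comparison of the two concordance maps}

If $K$ is thin, then
\[
\det K\le\dim\HF(\Sigma(K))\le\dim\rKh(K)=\det K.
\]
So $\Sigma(K)$ is an L-space over $\F$. By \eqref{eq:kunneth}, the spectral sequence of any diagram of $K\sqcup U^a$ collapses at the second page.

\begin{prop}\label{prop:compare}
Let $C$ be a self-concordance of a thin knot $K$. Then $\rKh(C)$ is invertible if and only if $\HF(\Sigma(C))$ is invertible.
\end{prop}

\begin{proof}
Arrange that $C$ consists of $a$ births, then surgery on a set of disjoint bands, and then $b$ deaths, with isotopies in between. The bands give a cobordism
\[
\beta\colon L_0=K\sqcup U^a\longrightarrow L_1=K\sqcup U^b.
\]
Choose $a$ further oriented bands that join the unknots of $L_0$ to $K$ in the trivial way. Choose $b$ such bands for $L_1$. Bands are thin neighborhoods of arcs, so after an isotopy the three sets of bands are disjoint, and the new ones are attached to the part common to $L_0$ and $L_1$. We obtain a merging cobordism $\mu$ and a splitting cobordism $\sigma$:
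\[
K_0\xleftarrow{\ \mu\ }L_0\xrightarrow{\ \beta\ }L_1\xleftarrow{\ \sigma\ }K_1.
\]
Here $K_0$ and $K_1$ are isotopic to $K$, and $\widehat\mu$ and $\widehat\sigma$ are isotopic to traces of isotopies. Lemma \ref{lem:dots} gives the following in both theories:
\begin{enumerate}
\item[(i)] $\cH(\mu)$ is surjective and $\cH(\sigma)$ is injective;
\item[(ii)] $\cH(\beta)=\cH(\sigma)\circ\phi\circ\cH(\mu)$ for a linear map $\phi\colon\cH(K_0)\to\cH(K_1)$;
\item[(iii)] $\phi$, $\cH(\beta)$ and $\cH(C)$ have the same rank.
\end{enumerate}

Choose a diagram in which all the bands are short and planar. Then the four links are vertices of a single cube as in Lemma \ref{lem:cube}, and $\mu,\beta,\sigma$ are directed paths in it. (For the last $b$ bands, the coordinate $0$ is the merged state.) The spectral sequences at these four vertices collapse. So the Khovanov maps of $\mu,\beta,\sigma$ are the associated graded maps of their Floer maps, which we denote by $\mu_*,\beta_*,\sigma_*$. From now on, $\phi$ is the map in (ii) for Floer homology.

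If $\rKh(C)$ is invertible, then $\gr\beta_*$ has rank $\det K$. The rank of $\beta_*$ is at least as large, so $\HF(\Sigma(C))$ is invertible by (iii).

Conversely, suppose that $\HF(\Sigma(C))$ is invertible, so that $\phi$ is bijective. Since $\gr\mu_*$ is surjective, $\mu_*$ maps each filtration level onto the corresponding level. Since $\gr\sigma_*$ is injective, the preimage of each level under $\sigma_*$ is the corresponding level. As $\beta_*=\sigma_*\phi\mu_*$ is filtered, it follows that $\phi$ is filtered.

All the bands are oriented, so our diagrams of $K_0$ and $K_1$ have the same crossings with the same signs. Let $n_-$ be the number of negative ones. For both $i=0$ and $i=1$, the part of $\gr\HF(\Sigma(K_i))$ of weight $k$ is isomorphic to $\rKh^{\,k-n_-}(K)$. Corresponding filtration levels of the source and the target of $\phi$ therefore have equal dimension. The filtered bijection $\phi$ must then map each level onto the corresponding level, and so $\gr\phi$ is bijective. Hence
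\[
\rKh(\beta)=\gr\sigma_*\circ\gr\phi\circ\gr\mu_*
\]
has rank $\det K$. By (iii), $\rKh(C)$ is invertible.
\end{proof}

\section{Induced maps from homology cobordisms}\label{sec:fillings}

\subsection{Fillings and correction terms}

By a \emph{filling} we mean a compact connected oriented smooth $4$-manifold $W$ with nonempty boundary and $H_1(W;\F)=H_2(W;\F)=0$. The branched cover of a concordance is a filling \cite{CG86}. The boundary components $Y_1,\dots,Y_r$ of a filling are $\Z/2$-homology spheres, and $H^2(W;\Z)$ is finite of odd order. The manifold $W$ and each $Y_\alpha$ have a unique spin structure. Taking it as the origin and using Poincar\'e duality, we identify $\mathrm{Spin}^c(Y_\alpha)$ with $H_1(Y_\alpha)$. Put
\[
M=\ker\Bigl(\bigoplus_\alpha H_1(Y_\alpha)\to H_1(W)\Bigr).
\]
We use three standard facts. The first two follow from duality, which identifies $M$ with the image of $H^2(W)\to H^2(\partial W)$. The third is the additivity and rational homology cobordism invariance of the correction terms \cite{OS03}.
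\begin{enumerate}
\item[(F1)] $M=M^\perp$ for the linking form $\lambda$ of $\partial W$. In particular $|M|^2=|H_1(\partial W)|$.
\item[(F2)] A spin$^c$ structure on $\partial W$ extends over $W$ exactly when it lies in $M$. It then has an odd number of extensions.
\item[(F3)] $\sum_\alpha d(Y_\alpha,x_\alpha)=0$ for all $(x_\alpha)\in M$.
\end{enumerate}

Fix one boundary component $Y$, and let $I=M\cap H_1(Y)$ be the kernel of $H_1(Y)\to H_1(W)$. By (F1), $I\subset I^\perp$, and the projection of $M$ to $H_1(Y)$ has image $I^\perp$. Adding an element of $I$ to an element of $M$ changes only one coordinate. So (F3) gives
\begin{equation}\label{eq:invariance}
d(Y,x+y)=d(Y,x)\qquad\text{for all }x\in I^\perp,\ y\in I.
\end{equation}

\subsection{Proof of the criterion}

\begin{lem}\label{lem:HFmap}
Let $Y$ be an L-space over $\F$, and let $W$ be a filling that is a cobordism from $Y$ to itself. Let $I$ be the kernel on $H_1$ at the incoming end. Then $\HF(W)$ is invertible if and only if $I=0$.
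\end{lem}

\begin{proof}
For each spin$^c$ structure on $W$, the cobordism map preserves the absolute grading and is an isomorphism on $\mathit{HF}^\infty$ \cite[proof of Theorem 9.6]{OS03}. The groups $\mathit{HF}^-$ at the two ends are copies of $\F[U]$, with generators in the same degree by (F3). So the map is an isomorphism on $\mathit{HF}^-$, and hence on $\HF$.

Let $e_x$ be the generator of $\HF$ in the spin$^c$ structure $x$. By (F2),
\[
\HF(W)(e_x)=\sum_{(x,y)\in M}e_y .
\]
If $0\ne x\in I$, then $e_0+e_x$ lies in the kernel. Suppose $I=0$. The first projection $M\to H_1(Y)$ is surjective and the second is injective. Since $|M|=|H_1(Y)|$, both are bijective, and $\HF(W)$ is a permutation matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The first statement combines Lemma \ref{lem:coeff}, Proposition \ref{prop:compare} and Lemma \ref{lem:HFmap}. If \eqref{eq:H1} is always injective, then every self-concordance is invertible, and $K$ is a global minimum by Lemma \ref{lem:coeff}. If \eqref{eq:H1} has a kernel for some $C$, then it has a kernel for the self-concordance $\overline C\circ C$. That self-concordance is not injective on $\Kh(K;\F)$.
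\end{proof}

\begin{defn}
A $\Z/2$-homology sphere $Y$ is \emph{rigid} if $H_1(Y)\to H_1(W)$ is injective for every filling $W$ that has $Y$ as a boundary component.
\end{defn}

Rigidity does not depend on the orientation of $Y$.

\begin{cor}\label{cor:rigid}
A thin knot $K$ is a global minimum if $\Sigma(K)$ is rigid. This is the case when $\det K$ is square-free.
\end{cor}

\begin{proof}
The first statement follows from Theorem \ref{thm:criterion}. For the second, $I\subset I^\perp$ implies that $|I|^2$ divides $|H_1(\Sigma(K))|=\det K$.
\end{proof}

\section{Constraints from definite four-manifolds}\label{sec:definite}

Suppose that a $\Z/2$-homology sphere $Y$ and its reverse $-Y$ bound smooth positive definite manifolds $X_1$ and $X_2$ with $H_1(X_i)=0$. Let $\Lambda_i$ be the intersection lattice of $X_i$, and let $r_i$ be its rank. The dual lattice is $\Lambda_i^\vee=H_2(X_i,\partial X_i)$, and $\Lambda_i^\vee/\Lambda_i=H_1(Y)$. For a subgroup $I\subset H_1(Y)$, let $\Lambda_i^I$ be its preimage in $\Lambda_i^\vee$.

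\begin{lem}\label{lem:glue}
Let $Y$ be a boundary component of a filling $W$, and let $I$ be the kernel of $H_1(Y)\to H_1(W)$. Then the orthogonal sum $\Lambda_1^I\oplus\Lambda_2^I$ embeds in the standard lattice $\Z^{r_1+r_2}$.
\end{lem}

\begin{proof}
Glue $W$ to $-W$ along all boundary components other than $Y$. Cap off the two remaining components with $X_1$ and $X_2$, and call the resulting closed manifold $N$. All gluings are along rational homology spheres, and $b_2(W)=0$. Hence $H_2(N;\Q)=(\Lambda_1\oplus\Lambda_2)\otimes\Q$. By Donaldson's theorem \cite{Don87}, applied to each component of $N$, the intersection lattice of $N$ is $\Z^{r_1+r_2}$.

A vector $v\in\Lambda_i^I$ is represented by a relative cycle in $X_i$ whose boundary bounds in the adjacent copy of $\pm W$. Closing it up gives an integral class of $N$. Its rational class is $v$, again because $b_2(W)=0$.
\end{proof}

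Now take a reduced alternating diagram of $K$ with $c$ crossings. The double covers of $B^4$ branched over its two checkerboard surfaces are simply connected. Their intersection forms are the Goeritz forms \cite{GL78}, which are definite of opposite signs. After reversing one orientation, we may take these manifolds to be $X_1$ and $X_2$, with $Y=\Sigma(K)$ and $r_1+r_2=c$.

The lattice $\Lambda_i$ has Gram matrix $G_i$, and $\Lambda_i^\vee$ has Gram matrix $G_i^{-1}$. The regions of one color give generators $v_0,\dots,v_{r_1}$ of $\Lambda_1$. Their sum is zero, and $v_j\cdot v_j$ is the number of crossings on the boundary of the $j$-th region. Thus
\begin{equation}\label{eq:trace}
\sum_j v_j=0,\qquad \sum_j v_j\cdot v_j=2c .
\end{equation}

\begin{prop}\label{prop:goeritz}
If $\Lambda_1^\vee$ or $\Lambda_2^\vee$ has no vector of norm one, then $\Sigma(K)$ is rigid. This applies to every special alternating knot.
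\end{prop}

\begin{proof}
By symmetry, assume that $\Lambda_2^\vee$ has no vector of norm one. Let $I$ be the kernel for some filling. Lemma \ref{lem:glue} embeds $\Lambda_1^I\oplus\Lambda_2^I$ in $\Z^c$, with full rank.

Let $e$ be a standard basis vector of $\Z^c$. If $e$ were orthogonal to $\Lambda_1$, it would lie in $\Lambda_2\otimes\Q$ and pair integrally with $\Lambda_2$. It would then be a vector of norm one in $\Lambda_2^\vee$. So the integers $e\cdot v_j$ are not all zero. Their sum is zero, and therefore
\[
\sum_j(e\cdot v_j)^2\ge2 .
\]
Summing over the $c$ basis vectors and using \eqref{eq:trace}, we find that equality holds for every $e$. So each $e$ pairs to $+1$ with one $v_j$, to $-1$ with another, and to $0$ with the rest.

In other words, $(e\cdot v_j)$ is the incidence matrix of a directed graph $\Gamma$ with $c$ edges, and $\Lambda_1\subset\Z^c$ is the group of coboundaries of $\Gamma$. The quotient $\Z^c/\Lambda_1=H^1(\Gamma;\Z)$ is torsion-free. It contains the finite group $\Lambda_1^I/\Lambda_1\cong I$, so $I=0$.

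Finally, suppose that a checkerboard surface is orientable. Up to sign, its form is a symmetrized Seifert form, so its lattice $\Lambda$ is even. If $u\in\Lambda^\vee$ had norm one, then $(\det K)\,u\in\Lambda$ would have the odd norm $(\det K)^2$. So there is no such $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:goeritz}]
Alternating knots are thin. Apply Proposition \ref{prop:goeritz} and Corollary \ref{cor:rigid}.
\end{proof}

\section{Two-bridge knots and their connected sums}\label{sec:twobridge}

\subsection{Correction terms of lens spaces}

Let $p\ge3$ be odd, and let $0<q<p$ be coprime to $p$. We write $L(p,q)$ for $p/q$-surgery on the unknot, and choose conventions so that $\Sigma(K(p,q))=L(p,q)$. The mirror of $K(p,q)$ is $K(p,p-q)$.

Label the spin$^c$ structures of $L(p,q)$ affinely by $\Z/p$ as in \cite[Section 4.1]{OS03}, and put $D_{p,q}(i)=d(L(p,q),i)$. For $0\le i<p+q$, the recursion of \cite[Proposition 4.8]{OS03} expresses $D_{p,q}(i)$ as $(2i+1-p-q)^2/(4pq)$ plus a term that depends only on $i$ modulo $q$. Let $[i]\in\{0,\dots,p-1\}$ be the residue of $i$ modulo $p$. Then
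\begin{equation}\label{eq:first-diff}
D_{p,q}(i+q)-D_{p,q}(i)=\frac{2[i]+1-p}{p}.
\end{equation}
Put $\nabla_af(i)=f(i+a)-f(i)$, and let $\delta_w$ be the indicator function of $w\in\Z/p$. Taking one more difference gives
\begin{equation}\label{eq:second-diff}
\nabla_1\nabla_qD_{p,q}=\frac2p-2\delta_{-1}.
\end{equation}

\begin{lem}\label{lem:fourier}
\leavevmode
\begin{enumerate}
\item The Fourier coefficient of $D_{p,q}$ at each nontrivial character of $\Z/p$ is nonzero.
\item If an affine bijection of $\Z/p$ carries $D_{p,q'}$ to $D_{p,q}$ plus a constant, then $K(p,q')=K(p,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from \eqref{eq:second-diff}, since each $\nabla_a$ acts diagonally on characters and no Fourier coefficient of $\delta_{-1}$ vanishes.

For (2), transport \eqref{eq:second-diff} for $q'$ along the bijection. This gives a unit $u$ and an element $w$ with $\nabla_u\nabla_{uq'}D_{p,q}=2/p-2\delta_w$. The difference operators commute, so $\nabla_u\nabla_{uq'}\delta_{-1}=\nabla_1\nabla_q\delta_w$. Writing $g$ for the shift by $1$, we obtain an identity
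\[
(g^u-1)(g^{uq'}-1)=g^k(g-1)(g^q-1)
\]
in the group ring of $\Z/p$, for some $k$. On neither side does a positive term cancel a negative one. Hence, as multisets in $\Z/p$,
\[
\{0,\,u+uq'\}=\{k,\,k+1+q\},\qquad\{u,\,uq'\}=\{k+1,\,k+q\}.
\]
So $k=0$ or $k=-1-q$, and $\{u,uq'\}=\pm\{1,q\}$. It follows that $q'\equiv q^{\pm1}\pmod p$, and the knots agree.
\end{proof}

\subsection{A single two-bridge knot}

We use the main result of \cite{Lis07a} in the form in which it is proved there (see the proof of its Theorem 1.2). \emph{If the linear plumbing lattices of $p/q$ and of $p/(p-q)$ each embed in the standard lattice of the same rank, then $K(p,q)$ is ribbon.}

\begin{prop}\label{prop:lens}
If $K(p,q)$ is not exceptional, then $L(p,q)$ is rigid.
\end{prop}

\begin{proof}
Suppose that some filling has a kernel $I$ of order $m>1$. We show that $K(p,q)$ is exceptional. Since $I\subset I^\perp$, we have $p=m^2n$ for some odd $n$. The subgroups $I$ and $I^\perp$ of $\Z/p$ are generated by $mn$ and $m$, respectively.

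First let $n=1$. Apply Lemma \ref{lem:glue} to the two linear plumbings. Each $\Lambda_i^I$ is a sublattice of a standard lattice and has determinant $p/m^2=1$. So it is an orthogonal summand, and is itself standard. By Lisca's theorem, $K(p,q)$ is ribbon.

Now let $n\ge3$. By \eqref{eq:invariance}, there is an integer $i_0$ such that $D_{p,q}(i+mnq)=D_{p,q}(i)$ whenever $i\equiv i_0\pmod m$. Summing \eqref{eq:first-diff} shows that
\[
\sum_{j=0}^{mn-1}[i+jq]
\]
is the same for all such $i$. The difference $[a]-[a-m]$ equals $m-p$ if $[a]<m$, and equals $m$ otherwise. Comparing the sums for $i$ and $i-m$, and using $m\cdot mn=p$, we find that exactly one $j$ with $0\le j<mn$ has $[i+jq]<m$. Put
\[
f(j)=\Bigl\lfloor\frac{i_0+jq}{m}\Bigr\rfloor .
\]
For $i=i_0-ms$, the condition $[i+jq]<m$ says that $f(j)\equiv s\pmod{mn}$. So $f(0),\dots,f(mn-1)$ represent each residue modulo $mn$ exactly once.

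Since $f(j+m)=f(j)+q$, the $m$ progressions
\[
\{f(j),\,f(j)+q,\,\dots,\,f(j)+(n-1)q\},\qquad 0\le j<m,
\]
partition $\Z/mn$. After division by the unit $q$, they are intervals of length $n$ that tile a circle. Their initial points are therefore congruent modulo $n$, and so
\[
f(0)\equiv f(1)\equiv\dots\equiv f(m-1)\pmod n.
\]
Each difference $f(j+1)-f(j)$ is $\lfloor q/m\rfloor$ or $\lfloor q/m\rfloor+1$. At most one of these two numbers is divisible by $n$. So for $0\le j\le m-2$ the differences all equal one number $nk$.

The remainders $i_0+jq-mf(j)$, for $0\le j<m$, now form an arithmetic progression of $m$ integers in $\{0,\dots,m-1\}$. Its common difference $q-mnk$ is nonzero, because $q$ is coprime to $m$. Hence $q=mnk\pm1$.

After passing to the mirror if necessary, $q=mnk+1$ with $0\le k<m$. If $k=0$, the knot is a $(2,\pm p)$-torus knot. It is special alternating, which contradicts Proposition \ref{prop:goeritz}. So $k>0$. With $\kappa=\gcd(m,k)$, the integers $m/\kappa$ and $k/\kappa$ show that $p/q\in\cF_{n\kappa^2}$.
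\end{proof}

\subsection{Connected sums}

\begin{prop}\label{prop:sum}
Let $K_1,\dots,K_r$ be nontrivial, non-exceptional two-bridge knots, no two of which are mirror images. Then $Y=\Sigma(K_1\#\cdots\#K_r)$ is rigid.
\end{prop}

\begin{proof}
Take a filling with $Y$ as a boundary component. After removing a ball and neighborhoods of arcs, we may assume that it has exactly one other boundary component. Double it along that component. This gives a filling with boundary $Y\sqcup-Y$, and the kernel on $H_1(Y)$ can only grow. Then attach $3$-handles along the connected sum spheres, which does not change $H_1$. We obtain a filling $W$ with boundary components
\[
Y_\alpha=\Sigma(K_\alpha),\qquad Y_{r+\alpha}=-\Sigma(K_\alpha)\qquad(1\le\alpha\le r).
\]
Put $A_\alpha=H_1(Y_\alpha)$ for $1\le\alpha\le2r$, and let $M\subset\bigoplus A_\alpha$ be the kernel for $W$. It suffices to show that $M$ meets $A_1\oplus\dots\oplus A_r$ trivially. By Proposition \ref{prop:lens}, $M\cap A_\alpha=0$ for every $\alpha$.

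Expand the correction terms in characters:
\[
d(Y_\alpha,x)=\sum_{\xi\in A_\alpha}c_\alpha(\xi)\,e^{2\pi\sqrt{-1}\,\lambda(\xi,x)} .
\]
By (F3), the sum of these functions vanishes on $M$. By (F1), two elements of $\bigoplus A_\alpha$ define the same character of $M$ exactly when their difference lies in $M$. In particular, distinct elements of a single $A_\alpha$ define distinct characters of $M$.

Let $\xi$ be a generator of $A_\alpha$. Then $c_\alpha(\xi)\ne0$ by Lemma \ref{lem:fourier}(1). Characters are linearly independent, so the character of $\xi$ must also come from some $\eta\in A_\gamma$ with $\gamma\ne\alpha$. Thus $\xi-\eta\in M$. Since $M$ meets $A_\alpha$ and $A_\gamma$ trivially, this element generates the graph of an injective homomorphism $\theta_\alpha\colon A_\alpha\to A_\gamma$. Make such a choice for every $\alpha$, and write $\gamma=\nu(\alpha)$.

We claim that $\nu(\gamma)=\alpha$. Otherwise the graphs of $\theta_\alpha$ and $\theta_\gamma$ share only the coordinate $\gamma$. Both lie in the isotropic subgroup $M$, so $\lambda(\theta_\alpha\xi,y)=0$ for all $y\in A_\gamma$. This gives $\theta_\alpha\xi=0$, a contradiction. Hence $\nu$ pairs off the $2r$ indices, and each $\theta_\alpha$ is an isomorphism. The direct sum of the graphs, one for each pair, has order $|M|$ by (F1). So it equals $M$.

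Restrict (F3) to the graph of $\theta_\alpha$. We find that $d(Y_\alpha,x)+d(Y_{\nu(\alpha)},\theta_\alpha x)$ is independent of $x$. Reversing orientation negates $d$. So by Lemma \ref{lem:fourier}(2), the two-bridge knots corresponding to $Y_\alpha$ and $Y_{\nu(\alpha)}$ are mirror images. By hypothesis, $\nu$ therefore pairs each index $\alpha\le r$ with an index greater than $r$. Thus $M$ is the graph of an isomorphism from $A_1\oplus\dots\oplus A_r$ to $A_{r+1}\oplus\dots\oplus A_{2r}$, and it meets the first of these groups trivially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twobridge}]
Connected sums of two-bridge knots are alternating, hence thin. The positive statements follow from Propositions \ref{prop:lens} and \ref{prop:sum} and Corollary \ref{cor:rigid}. An exceptional knot $K$ is concordant to a thin knot $J$ of smaller determinant. Then $\dim\rKh(J)<\dim\rKh(K)$, so $K$ is not a global minimum, by Lemma \ref{lem:coeff}.
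\end{proof}

\section{Proofs of the main theorem and the applications}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Exceptional knots are not minimal, so (1) follows from Theorem \ref{thm:twobridge}. Part (2) follows from Proposition \ref{prop:goeritz} and Corollary \ref{cor:rigid}. Part (3) follows from Corollary \ref{cor:rigid}. Lemma \ref{lem:coeff} passes from $\F$ to $\Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lobb}]
Two-bridge knots are isotopic to their reverses, so the concordance inverse of a two-bridge knot is its mirror. Every class in the subgroup is therefore represented by a possibly empty connected sum of nontrivial two-bridge knots. Choose such a sum with the smallest determinant. No summand is exceptional, since it could be replaced by a concordant knot of smaller determinant. No two summands are mirror images, since they could be deleted. By Theorem \ref{thm:twobridge} and Lemma \ref{lem:coeff}, this sum is a global minimum over $\F$ and over $\Q$.
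\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tait}]
Let $D$ have $n_+$ positive and $n_-$ negative crossings, and put $c=n_++n_-$. Reduced alternating diagrams are adequate. Hence the two generators of extreme quantum degree, which lie in the all-$0$ and the all-$1$ resolutions, are nonzero in $\Kh(K;\F)$. Their homological degrees are $-n_-$ and $n_+$, and their quantum degrees differ by $2c+2$.

Concordance maps preserve the bigrading, so $\Kh(J;\F)$ is nonzero in these two bidegrees. The complex of a diagram with $n'_+$ positive and $n'_-$ negative crossings is supported in homological degrees from $-n'_-$ to $n'_+$. So $n'_\pm\ge n_\pm$ for every diagram of $J$.

Suppose that $J$ has a diagram with exactly $c$ crossings, whose extreme resolutions have $s_0$ and $s_1$ circles. The quantum degrees of its complex range over an interval of length $c+s_0+s_1$. Hence $s_0+s_1\ge c+2$. This forces the diagram to be a connected sum of alternating diagrams \cite{Tur87}, and so $J$ is alternating. This proves (1).

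For (2), Ng \cite{Ng05} showed that $\tb(J)$ is at most the minimum of $j-i$ over the bidegrees with $\Kh^{i,j}(J;\Q)\ne0$, with equality for alternating knots. Since $\Kh(K;\Q)$ is a bigraded summand of $\Kh(J;\Q)$, this minimum for $J$ is at most the minimum for $K$, which is $\tb(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:instanton}]
Let $C$ be a self-concordance of $K$, and let $C^*$ be its mirror. The map $\Kh(C^*;\F)$ is dual to $\Kh(\overline C;\F)$, so it is invertible. By Lemma \ref{lem:coeff}, $\Kh(C^*;\Z_{(2)})$ is invertible too.

By \cite[Theorem 1.1]{ISST1}, the instanton cube complex of $K$ has a filtered chain endomorphism that induces $\pm\Kh(C^*;\Z)$ on the second page and $I^\sharp(C)$ on homology. The filtration is finite and $\Z_{(2)}$ is flat over $\Z$. Hence $I^\sharp(C)\otimes\Z_{(2)}$ is invertible. For an arbitrary concordance $C'$ starting at $K$, apply this to $\overline{C'}\circ C'$.
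\end{proof}

\begin{thebibliography}{ISST25b}

\bibitem[ACP20]{ACP20} P. Aceto, D. Celoria and J. Park, \emph{Rational cobordisms and integral homology}, Compos. Math. \textbf{156} (2020), 1825--1845.

\bibitem[Ago22]{Ago22} I. Agol, \emph{Ribbon concordance of knots is a partial ordering}, Commun. Am. Math. Soc. \textbf{2} (2022), 374--379.

\bibitem[BHL19]{BHL19} J. A. Baldwin, M. Hedden and A. Lobb, \emph{On the functoriality of Khovanov--Floer theories}, Adv. Math. \textbf{345} (2019), 1162--1205.

\bibitem[Bar05]{Bar05} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005), 1443--1499.

\bibitem[BG24]{BG24} J. Boninger and J. E. Greene, \emph{Special alternating knots are band prime}, Int. Math. Res. Not. IMRN (2024), no.~10, 8758--8763.

\bibitem[CG86]{CG86} A. J. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, in: \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986, 181--199.

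\bibitem[DS24]{DS24} A. Daemi and C. Scaduto, \emph{Chern--Simons functional, singular instantons, and the four-dimensional clasp number}, J. Eur. Math. Soc. \textbf{26} (2024), 2127--2190.

\bibitem[Don87]{Don87} S. K. Donaldson, \emph{The orientation of Yang--Mills moduli spaces and $4$-manifold topology}, J. Differential Geom. \textbf{26} (1987), 397--428.

\bibitem[Gor81]{Gor81} C. McA. Gordon, \emph{Ribbon concordance of knots in the $3$-sphere}, Math. Ann. \textbf{257} (1981), 157--170.

\bibitem[GL78]{GL78} C. McA. Gordon and R. A. Litherland, \emph{On the signature of a link}, Invent. Math. \textbf{47} (1978), 53--69.

\bibitem[Gre13]{Gre13} J. E. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. \textbf{192} (2013), 717--750.

\bibitem[Hub21]{Hub21} M. Huber, \emph{Ribbon cobordisms between lens spaces}, Pacific J. Math. \textbf{315} (2021), 111--128.

\bibitem[ISST25a]{ISST1} H. Imori, T. Sano, K. Sato and M. Taniguchi, \emph{Cobordism maps in Khovanov homology and singular instanton homology I}, arXiv:2505.12095.

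\bibitem[ISST25b]{ISST2} H. Imori, T. Sano, K. Sato and M. Taniguchi, \emph{Cobordism maps in Khovanov homology and singular instanton homology II}, arXiv:2510.09399.

\bibitem[JTZ21]{JTZ21} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{273} (2021), no.~1338.

\bibitem[LZ19]{LZ19} A. S. Levine and I. Zemke, \emph{Khovanov homology and ribbon concordances}, Bull. Lond. Math. Soc. \textbf{51} (2019), 1099--1103.

\bibitem[Lis07a]{Lis07a} P. Lisca, \emph{Lens spaces, rational balls and the ribbon conjecture}, Geom. Topol. \textbf{11} (2007), 429--472.

\bibitem[Lis07b]{Lis07b} P. Lisca, \emph{Sums of lens spaces bounding rational balls}, Algebr. Geom. Topol. \textbf{7} (2007), 2141--2164.

\bibitem[Lob26]{Lob26} A. Lobb, \emph{Khovanov concordance minima and the $(4,5)$ torus knot}, arXiv:2602.12692.

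\bibitem[MO08]{MO08} C. Manolescu and P. Ozsv\'ath, \emph{On the Khovanov and knot Floer homologies of quasi-alternating links}, Proceedings of G\"okova Geometry-Topology Conference 2007 (2008), 60--81.

\bibitem[MWW22]{MWW22} S. Morrison, K. Walker and P. Wedrich, \emph{Invariants of $4$-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. \textbf{26} (2022), 3367--3420.

\bibitem[Ng05]{Ng05} L. Ng, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. \textbf{5} (2005), 1637--1653.

\bibitem[OS03]{OS03} P. Ozsv\'ath and Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. \textbf{173} (2003), 179--261.

\bibitem[OS05]{OS05} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. \textbf{194} (2005), 1--33.

\bibitem[OS06]{OS06} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. \textbf{202} (2006), 326--400.

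\bibitem[San26]{San26} T. Sano, \emph{$y$-ified Khovanov homology, Koszul duality, and knot concordance}, arXiv:2612.02249.

\bibitem[Tur87]{Tur87} V. G. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. (2) \textbf{33} (1987), 203--225.

\bibitem[Zem15]{Zem15} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\bibitem[Zem19]{Zem19} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. \textbf{10} (2019), 207--323.

\end{thebibliography}

\end{document}
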